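\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{cite}
\DeclareMathOperator\arctanh{arctanh}

\begin{document}

\title{Covariant action and stability of EUP-corrected BTZ black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The corrections of the extended uncertainty principle (EUP) to the thermodynamics of the charged rotating Ba\~nados, Teitelboim and Zanelli (BTZ) black hole are known from a heuristic argument, which supplies neither a metric nor field equations. In this manuscript, we derive them from an explicit covariant action with second-order field equations. Its black holes keep the usual mass, spin and charge, while their Hawking temperature and Wald entropy are exactly the EUP-corrected ones, for any deformation function. The action contains a scalar that winds around the horizon, and we show that theories with standard extremal horizons cannot give the same result. We then determine, for all parameter values, when the pressure has a critical horizon or a cut point. Finally, we solve the linearized gravitational equations of the uncharged black hole with arbitrary non-extremal spin and find only real frequencies. Thus the cut point, which was previously associated with collapse, marks no linear gravitational instability of these black holes.
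\end{abstract}

\section{Introduction}

The temperature and the entropy of a black hole are geometric quantities. Bekenstein related the entropy to the horizon area \cite{Bekenstein}, and Hawking showed that the surface gravity fixes the temperature \cite{Hawking}. Later, Wald obtained the entropy of a general covariant theory from its Lagrangian \cite{Wald,IyerWald}. A proposed correction to black hole thermodynamics therefore raises a definite question: is there an action whose black holes display it?

Deformed uncertainty relations are a common source of such corrections. The generalized uncertainty principle (GUP) acts at short distances, whereas the extended uncertainty principle (EUP) was introduced for the large distances of anti-de Sitter (AdS) and de Sitter (dS) backgrounds \cite{Bolen,Park,Mignemi}. Several attempts have been made to find the geometry behind them. Mureika proposed an effective Schwarzschild metric \cite{Mureika}, and Ong pointed out the ambiguities of constructions of this kind \cite{Ong}. Curvature-corrected Lagrangians have been inferred from the GUP entropy through Wald's formula \cite{Hammad,MinLength}. A rotating GUP metric was studied in \cite{Fragomeno}, without an underlying action. Very recently, Lobos, \"Ovg\"un and Pantig reconstructed a static EUP exterior to first order in the deformation \cite{Lobos}. They found that its area entropy disagrees with the integral of $dM/T$, and they listed an action, a rotating extension and the coupled perturbation equations as open tasks.

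The BTZ black hole \cite{BTZ} is a natural place to carry out these tasks in $(2+1)$ dimensions. Hamil, L\"utf\"uo\u{g}lu and Dahbi computed its EUP-corrected thermal quantities with charge and spin \cite{HLD}, using the absorption heuristics of \cite{Xiang}. For one choice of black hole parameters, they found a critical horizon of minimal pressure in the AdS case, and a cut point of zero pressure in the dS case, beyond which they predicted a collapse. The metric they use does not solve the Maxwell equations when both charge and spin are present, and the Einstein-Maxwell solution is a different one \cite{Clement,MTZ}. However, Hale et al.\ showed \cite{Hale} that it becomes exact after adding a topological term of Deshpande and Lunin \cite{DL}. In another direction, Bueno, Cano, Moreno and van der Velde obtained large families of deformed BTZ metrics from a non-minimally coupled scalar that is linear in the angle \cite{Bueno}. We borrow both of these ingredients. It is also well known that two-dimensional dilaton gravity can accommodate a prescribed mass-entropy relation \cite{GKV}, but such a model says nothing about perturbations that depend on the angle.

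Here we give a three-dimensional action for which the temperature and entropy of \cite{HLD} hold exactly, with charge and spin, and we use it to test the predicted collapse. To our knowledge, neither has been done before. The manuscript is arranged as follows. In Sec.~\ref{sec2}, we present the action and its black holes. In Sec.~\ref{sec3}, we derive the thermal quantities and analyze them for all parameters. In Sec.~\ref{sec4}, we solve the gravitational perturbation equations of the uncharged rotating black hole. The last section collects the results and their limitations.

\section{Charged rotating BTZ black hole and EUP action}\label{sec2}

In units $8G_N=\hbar=1$, the undeformed black hole is
\begin{equation}\label{btz}
ds^2=-\mathcal F dt^2+\frac{dr^2}{\mathcal F}+r^2\Big(d\phi-\frac{J}{2r^2}dt\Big)^2,\qquad
\mathcal F=-M+\frac{r^2}{\ell^2}+\frac{J^2}{4r^2}-2Q^2\ln\frac r\ell ,
\end{equation}
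with gauge potential $A=-Q\ln(r/\ell)\,dt$. We assume that the outer horizon $r_+$ is non-extremal, $\mathcal F'(r_+)>0$. We write the uncertainty relation as
\begin{equation}\label{eup}
\Delta P\,\Delta X\geq h(\Delta X),\qquad h(\rho)=1+\alpha\rho^2 .
\end{equation}
Following \cite{HLD}, we call $\alpha>0$ the AdS case and $\alpha<0$ the dS case, and we keep $\ell^2>0$ in Eq.~\eqref{btz} for both. In this section $h$ may be any smooth function, restricted to an interval where it is positive. Let $s(\rho)$ be a primitive of $1/h$. For the EUP we take
\begin{equation}\label{sdef}
s(\rho)=\left\{\begin{array}{ll}
\frac{1}{\sqrt\alpha}\arctan(\sqrt\alpha\,\rho), & \alpha>0,\\[1ex]
\frac{1}{\sqrt{|\alpha|}}\arctanh(\sqrt{|\alpha|}\,\rho), & \alpha<0 .
\end{array}\right.
\end{equation}

We introduce a circle-valued scalar $\chi\sim\chi+2\pi$ with spacelike gradient, and we define
\begin{equation}
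Y=\nabla_\mu\chi\nabla^\mu\chi,\qquad \rho=Y^{-1/2},\qquad \mathcal G(Y)=\frac{s(\rho)}{\rho}.
\end{equation}
The action we propose is
\begin{equation}\label{action}
I=\frac1{2\pi}\int d^3x\sqrt{-g}\,\bigg\{\mathcal G R-2\mathcal G_Y\Big[(\Box\chi)^2-\nabla_\mu\nabla_\nu\chi\nabla^\mu\nabla^\nu\chi\Big]
+\frac{2h}{\ell^2}-\frac{F_{\mu\nu}F^{\mu\nu}}{h}+\epsilon^{\mu\nu\lambda}A_\mu\partial_\nu\sigma_1\partial_\lambda\sigma_2\bigg\},
\end{equation}
where $h=h(\rho)$, $F=dA$, $\mathcal G_Y=d\mathcal G/dY$ and $\epsilon^{t\phi r}=1/\sqrt{-g}$. The first two terms form the quartic Horndeski Lagrangian \cite{Horndeski,Deffayet}, and the others contain at most first derivatives. Hence the field equations are of second order. The black hole parameters do not appear in the action.

The last term, with two auxiliary scalars $\sigma_{1,2}$, is the Deshpande-Lunin term. It does not involve the metric and is needed only when $QJ\neq0$. For $h=1$ and $s=\rho$, the field $\chi$ drops out, and Eq.~\eqref{btz} is a solution \cite{Hale}. In our normalization the scalars are
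\begin{equation}\label{sigma}
\sigma_1=-\frac{2QJ}{r^2},\qquad \sigma_2=t .
\end{equation}
Indeed, their equations $F\wedge d\sigma_{1,2}=0$ hold, and the only equation that Eq.~\eqref{btz} would otherwise violate, that of $A_\phi$, becomes $\sigma_1'=4QJ/r^3$. Any function of $r$ may be added to $\sigma_2$, so it can be made regular on the future horizon.

To solve the deformed theory, we foliate the space-time by the timelike surfaces of constant $\chi$,
\begin{equation}\label{adm}
ds^2=\rho^2d\chi^2+\gamma_{ij}(dy^i+\beta^id\chi)(dy^j+\beta^jd\chi),\qquad
E_{ij}=\tfrac12\big(\partial_\chi\gamma_{ij}-\mathcal L_\beta\gamma_{ij}\big).
\end{equation}
Their extrinsic curvature is $K_{ij}=E_{ij}/\rho$, and their unit normal is $\hat n_\mu=\rho\,\partial_\mu\chi$. Let $D_i$ and $R^{(2)}$ be the connection and curvature of $\gamma_{ij}$, and set $\xi_i=D_i\ln\rho$, $\eta=\hat n^\mu\partial_\mu\ln\rho$ and $\mathcal K=K^2-K_{ij}K^{ij}$. As in the timelike case \cite{GLPV}, we have
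\begin{align}
R&=R^{(2)}+\mathcal K-2\nabla_\mu\big(K\hat n^\mu+\xi^\mu\big),\\
(\Box\chi)^2-\nabla_\mu\nabla_\nu\chi\nabla^\mu\nabla^\nu\chi&=Y\big(\mathcal K-2K\eta-2\xi^2\big).
\end{align}
Integrating the divergence in $\mathcal GR$ by parts gives $-4Y\mathcal G_Y(K\eta+\xi^2)$, which cancels the corresponding part of the second term in Eq.~\eqref{action}. The coefficient of $\mathcal K$ is then $\mathcal G-2Y\mathcal G_Y=d(\rho\,\mathcal G)/d\rho=1/h$. Up to a boundary term, the first three terms of the action become
\begin{equation}\label{fol}
I_g=\frac1{2\pi}\int d\chi\,d^2y\sqrt{-\gamma}\,\bigg[s(\rho)R^{(2)}+\frac{E^2-E_{ij}E^{ij}}{\rho h}+\frac{2\rho h}{\ell^2}\bigg].
\end{equation}

Now we take $\chi=\phi-\Omega t$ with constant $\Omega$, and consider stationary axisymmetric fields
\begin{equation}\label{ansatz}
ds^2=n^2dr^2-N^2(dt+w\,d\chi)^2+\rho^2d\chi^2,\qquad A=A_t\,dt+A_\chi\,d\chi ,
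\end{equation}
where all coefficients depend on $r$ only. Here $\sqrt{-\gamma}\,R^{(2)}=-2(N'/n)'$, $E=0$ and $E_{ij}E^{ij}=-N^2w'^2/2n^2$. After one integration by parts, the metric-dependent part of the action reduces to
\begin{equation}\label{red}
L=\frac1{\tilde n}\bigg[2\rho'N'+\frac{N^3w'^2}{2\rho}-2N\rho\,g^{ab}A_a'A_b'\bigg]+\frac{2\tilde nN\rho}{\ell^2},\qquad \tilde n=h(\rho)\,n ,
\end{equation}
with $a,b\in\{t,\chi\}$. The deformation has disappeared into the invertible change of variable $n\to\tilde n$.

This observation controls all the field equations. By translation invariance, the $rr$ and $ab$ components of the metric equation are the Euler-Lagrange equations of $L$. The $ra$ components vanish identically, because Eq.~\eqref{ansatz} is invariant under reversing $t$ and $\phi$ together with the signs of $\chi$ and $A$. The Maxwell equation contains the metric through $\sqrt{-g}\,F^{ra}/h=N\rho\,g^{ab}A_b'/\tilde n$, and the equations of $\sigma_{1,2}$ do not contain it. Lastly, since $d\chi\ne0$, the equation of $\chi$ follows from the others by the Bianchi identity. We conclude that \emph{every solution of the form \eqref{ansatz} of the undeformed theory becomes a solution of Eq.~\eqref{action} when $n$ is replaced by $n/h(\rho)$}.

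We apply this to Eq.~\eqref{btz}. For $\chi$ to be regular at the horizon, it must co-rotate, so we choose $\Omega=J/2r_+^2$. Comparison with Eq.~\eqref{ansatz} gives
\begin{equation}\label{rho}
N^2=\mathcal F-r^2\Big(\Omega-\frac J{2r^2}\Big)^2=\Big(\frac1{\ell^2}-\Omega^2\Big)r^2-2Q^2\ln\frac r\ell-M+\Omega J,\qquad
\rho^2=\frac{r^2\mathcal F}{N^2}.
\end{equation}
The first expression shows that $N^2$ vanishes at $r_+$ with the same slope as $\mathcal F$. Thus $r\,(N^2)'=2(\ell^{-2}-\Omega^2)r^2-2Q^2$ is positive at $r_+$. This forces $|\Omega|\ell<1$, so it stays positive at larger $r$. Therefore $N^2>0$ in the whole exterior, $\rho\geq r$ is smooth up to the horizon, and
\begin{equation}\label{key}
\rho(r_+)=r_+ .
\end{equation}
The EUP-corrected black hole is then
\begin{equation}\label{sol}
ds^2=-\mathcal F dt^2+\frac{dr^2}{h\big(\rho(r)\big)^2\mathcal F}+r^2\Big(d\phi-\frac{J}{2r^2}dt\Big)^2,\qquad \chi=\phi-\frac{J}{2r_+^2}\,t ,
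\end{equation}
with $A$ and $\sigma_{1,2}$ unchanged. It is exact in $\alpha$, $Q$ and $J$, and it is valid as long as $h(\rho)>0$. The same replacement deforms the Einstein-Maxwell black hole of \cite{Clement,MTZ}, for which $\sigma_{1,2}$ are constant.

\section{EUP-corrected thermodynamics}\label{sec3}

We first identify the conserved charges. If the quadratic $h$ is used at arbitrarily large radius, Eq.~\eqref{sol} is not asymptotically AdS; for $\alpha>0$ the curvature even diverges as $r\to\infty$. However, we may keep $h$ unchanged up to any $\rho_c>r_+$ at which it is positive, and continue it to a smooth positive function that equals one at large $\rho$. This does not alter the solution for $\rho\le\rho_c$. Far away, $s=\rho+\text{const}$, and the constant multiplies the total derivative $\sqrt{-\gamma}R^{(2)}$ in Eq.~\eqref{fol}. There, the field equations and the solution are exactly the undeformed ones. Hence $t$ has its usual normalization, and $M$, $J$ and $Q$ are the usual mass, spin and charge, whatever $\rho_c$ and the continuation are.

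The Hawking temperature follows from the surface gravity of $\partial_t+\Omega\partial_\phi$. From Eqs.~\eqref{key} and \eqref{sol}, we find
\begin{equation}\label{temp}
T=\frac{h(r_+)\,\kappa(r_+)}{4\pi},\qquad \kappa(r)\equiv\mathcal F'(r)=\frac{2r}{\ell^2}-\frac{J^2}{2r^3}-\frac{2Q^2}{r}.
\end{equation}
Next, we evaluate the Wald entropy \cite{Wald,IyerWald}. The curvature enters Eq.~\eqref{action} only through $\mathcal GR/2\pi$, and $Y=1/r_+^2$ on the horizon circle. Therefore
\begin{equation}\label{ent}
S=2\oint\mathcal G\,dl=4\pi s(r_+)=\left\{\begin{array}{ll}
\frac{4\pi}{\sqrt\alpha}\arctan(\sqrt\alpha\,r_+), & \alpha>0,\\[1ex]
\frac{4\pi}{\sqrt{|\alpha|}}\arctanh(\sqrt{|\alpha|}\,r_+), & \alpha<0 .
\end{array}\right.
\end{equation}
Since $T\,dS=\kappa\,dr_+$, differentiating $\mathcal F(r_+)=0$ gives the first law
\begin{equation}
dM=T\,dS+\Omega\,dJ-4Q\ln\frac{r_+}{\ell}\,dQ ,
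\end{equation}
with no additional work term. \emph{Eqs.~\eqref{temp} and \eqref{ent} are precisely the temperature and entropy of \cite{HLD}, now obtained from a regular horizon and a Lagrangian.} For a general $h$, we likewise have $T=h\kappa/4\pi$ and $S=4\pi\int dr_+/h$. Thus any increasing smooth entropy function $S(r_+)$ with $S'>0$ is realized with the same $M(r_+,J,Q)$, by choosing $h=4\pi/S'$.

One may ask whether a more conventional theory would suffice. The extremal limit shows that it would not. The temperature vanishes at the radius
\begin{equation}\label{r0}
r_0^2=\tfrac12\Big(Q^2\ell^2+\sqrt{Q^4\ell^4+J^2\ell^2}\Big).
\end{equation}
Consider any local, diffeomorphism and gauge invariant Lagrangian $\mathcal L$ for the metric, an Abelian gauge field and neutral scalars. Suppose that it has a smooth family of extremal black holes, labeled by $(Q,J)$, with the standard near-horizon form
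\begin{equation}\label{nh}
ds^2=v_1\Big(-z^2dt^2+\frac{dz^2}{z^2}\Big)+v_2^2(d\phi+kz\,dt)^2,\qquad A=ez\,dt+v_3(d\phi+kz\,dt),
\end{equation}
and constant scalars. Their Wald entropy is the critical value, with respect to all these constants, of Sen's function $\mathcal S=2\pi(kJ+eQ-\int d\phi\sqrt{-g}\,\mathcal L)$ \cite{Sen,Rotating}, where the normalization of $Q$ is immaterial. We use the rescaling of the angle familiar from three-dimensional Smarr relations \cite{BT}. The map $(v_2,v_3,k)\to(\lambda v_2,\lambda v_3,k/\lambda)$ is locally the diffeomorphism $\phi\to\lambda\phi$. It leaves $\mathcal L$ unchanged and multiplies $\sqrt{-g}$ by $\lambda$. Combined with $(Q,J)\to(\lambda Q,\lambda^2J)$, it multiplies $\mathcal S$ by $\lambda$. Differentiating at $\lambda=1$ at a critical point, we get
\begin{equation}\label{hom}
S=Q\frac{\partial S}{\partial Q}+2J\frac{\partial S}{\partial J}.
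\end{equation}
Under the same scaling $r_0\to\lambda r_0$. Hence $S=4\pi s(r_0)$ satisfies Eq.~\eqref{hom} only if $s=r_0/h$, and differentiating this gives $h'=0$. So \emph{no theory of this class reproduces the thermodynamics of a non-constant $h$ down to extremality}. The action \eqref{action} lies outside the class, because $\chi$ winds around the horizon and its winding number does not scale.

We now return to $h=1+\alpha r_+^2$ and study the remaining thermal quantities for all parameters. We keep the definitions of \cite{HLD} for the volume, $V=4\int S\,dr_+$, and the Gibbs free energy, $G=M-TS$. At fixed $J$ and $Q$ we have $dG=-S\,dT$, so the pressure and the heat capacity are
\begin{equation}\label{PC}
P=-\frac{\partial G}{\partial V}=\frac14\Big(\frac{\partial T}{\partial r_+}\Big)_{J,Q},\qquad
C_{J,Q}=T\Big(\frac{\partial S}{\partial T}\Big)_{J,Q}=\frac{\kappa}{4P}.
\end{equation}
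The sign of $P$ is chosen to agree with the explicit expression in \cite{HLD}. On the physical range $r_+>r_0$, the function $\kappa$ is positive, increasing and concave.

In the AdS case, $h$ is also positive and increasing, so $P>0$ and $C_{J,Q}>0$ throughout. With $y=r_+^2$, we find
\begin{equation}\label{cubic}
16\pi r_+^5\frac{\partial P}{\partial r_+}=\frac{12\alpha}{\ell^2}y^3-(4Q^2+\alpha J^2)\,y-6J^2 .
\end{equation}
Unless $Q=J=0$, this polynomial has exactly one positive root by Descartes' rule, and the root is the minimum of $P$. It is physical if and only if the polynomial is negative at $y=r_0^2$. Using $r_0^4/\ell^2=Q^2r_0^2+J^2/4$, we conclude that \emph{a physical critical horizon exists if and only if}
\begin{equation}\label{crit}
\alpha r_0^2<\frac{2Q^2r_0^2+3J^2}{6Q^2r_0^2+J^2},
\end{equation}
\emph{and it is then unique}. The bound ranges from $1/3$ at $J=0$ to $3$ at $Q=0$. The examples of \cite{HLD} satisfy it. For larger deformations, the pressure increases monotonically from extremality.

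In the dS case, the physical range is $r_0<r_+<r_{\max}=|\alpha|^{-1/2}$, and $T$ vanishes at both ends. Since $\kappa$ is concave and $h$ is strictly concave, $\ln T$ is strictly concave. Therefore, \emph{whenever the range is not empty, there is exactly one cut point $r_{cut}$}. By Eq.~\eqref{PC}, it is the maximum of the temperature and a pole of the heat capacity, that is, a Davies point \cite{Davies}. Both $P$ and $C_{J,Q}$ are positive below it and negative above it. Even the lower branch is only metastable in a heat bath of temperature $T_b>0$, because $M-T_bS\to-\infty$ as $r_+\to r_{\max}$.

Finally, we allow the black hole to exchange angular momentum as well as heat. Since $(\partial^2M/\partial J^2)_{S,Q}=1/2r_+^2>0$, the Hessian of $M$ in $(S,J)$ is positive definite exactly when
\begin{equation}\label{hess}
2\pi\Big(\frac{\partial T}{\partial r_+}\Big)_{\Omega,Q}
=\Big(\frac1{\ell^2}-\Omega^2\Big)(1+3\alpha r_+^2)+\frac{Q^2}{r_+^2}(1-\alpha r_+^2)
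=8\pi P-\frac{hJ^2}{r_+^4}
\end{equation}
is positive. In the AdS case this always holds, because $\kappa>0$ means $(\ell^{-2}-\Omega^2)r_+^2>Q^2$. In the dS case with $J\neq0$, the last form shows that stability is lost strictly before the cut point. For $Q=0$ the threshold is $r_+=r_{\max}/\sqrt3$, independently of the spin.

\section{Linear stability}\label{sec4}

With field equations at hand, we can ask whether the black hole becomes dynamically unstable beyond the cut point. We take $Q=0$ and an arbitrary non-extremal spin. Then $A=0$ and $d\sigma_1=0$, so these fields do not enter the linearized equations of the metric and of $\chi$. Eq.~\eqref{rho} gives $\rho^2=(r^2-\Omega^2\ell^2r_+^2)/(1-\Omega^2\ell^2)$, and with $\tau=t-\Omega\ell^2\phi$ and $x=s(\rho)$ the solution \eqref{sol} takes the form
\begin{equation}\label{bg}
ds^2=-f\,d\tau^2+\frac{dx^2}{f}+\rho^2d\chi^2,\qquad f=\frac{\rho^2-r_+^2}{\ell^2}.
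\end{equation}
The spin enters only through the identification $\phi\sim\phi+2\pi$. From now on, a prime denotes $\partial_x$. We define
\begin{equation}\label{U}
U(x)=f'=\frac{2\rho h}{\ell^2}>0,\qquad U''=\frac{8\alpha}{\ell^2}\,\rho h\,(2+3\alpha\rho^2).
\end{equation}
For $\alpha\ne0$, the function $U''$ vanishes at no more than one radius.

We work in the gauge $\delta\chi=0$ and treat $x=s(\rho)$ as a field. The Lagrangian \eqref{fol} is then
\begin{equation}\label{lag}
xR^{(2)}+U(x)+\frac{2}{\ell^2U(x)}\big(E^2-E_{ij}E^{ij}\big).
\end{equation}
The background has $\beta^i=0$ and $E_{ij}=0$, so the tensor
\begin{equation}
\Sigma_{ij}=\frac{2E_{ij}}{U}
\end{equation}
is gauge invariant at first order. Varying $\beta^i$, $\gamma_{ij}$ and $x$, and dropping terms quadratic in the perturbation, we obtain
\begin{align}
D^i\big(\Sigma_{ij}-\gamma_{ij}\Sigma\big)&=0,\label{e1}\\
\mathcal E_{ij}\equiv D_iD_jx-\tfrac12U\gamma_{ij}&=-\ell^{-2}\partial_\chi\Sigma_{ij},\label{e2}\\
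\mathcal R\equiv R^{(2)}+U'&=0,\label{e3}
\end{align}
where $\Sigma=\gamma^{ij}\Sigma_{ij}$, and the metric equation has been trace-reversed. In two dimensions, Eq.~\eqref{e1} states that $D_l\Sigma_{ij}$ is totally symmetric.

We denote the linearizations of $\mathcal E_{ij}$ and $\mathcal R$ by $\delta\mathcal E_{ij}[\delta\gamma,\delta x]$ and $\delta\mathcal R[\delta\gamma,\delta x]$. These operators commute with $\partial_\chi$. They also annihilate Lie derivatives of the background, on which $\mathcal E_{ij}=\mathcal R=0$. Differentiating Eqs.~\eqref{e2} and \eqref{e3} with respect to $\chi$, and subtracting the Lie derivative along $\beta$, we get
\begin{equation}\label{lin}
\delta\mathcal E_{ij}[U\Sigma,\zeta]=-\ell^{-2}\partial_\chi^2\Sigma_{ij},\qquad \delta\mathcal R[U\Sigma,\zeta]=0,\qquad
\zeta\equiv\partial_\chi\delta x-\beta^iD_ix .
\end{equation}

To evaluate these operators, we use the advanced time $u=\tau+\int dx/f$, so that $\gamma=-f\,du^2+2\,du\,dx$. The non-zero Christoffel symbols are $\Gamma^u_{uu}=-\Gamma^x_{ux}=U/2$ and $\Gamma^x_{uu}=fU/2$. We write $(a,b,c)=(\Sigma_{uu},\Sigma_{ux},\Sigma_{xx})$ and use a dot for $\partial_u$. Eq.~\eqref{e1} becomes
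\begin{equation}\label{cod}
a'=\dot b-Ub-\tfrac12fUc,\qquad b'=\dot c+\tfrac12Uc .
\end{equation}
Let $p_i=D_ix$, so that $p^i=(1,f)$, and let $\Pi_{ij}=\Sigma_{ij}-\gamma_{ij}\Sigma$. This tensor is divergence-free, with trace $-\Sigma$ and $\Pi_{ij}p^ip^j=a$. Using $R^{(2)}=-U'$ and $D_ip_j=\frac12U\gamma_{ij}$, we find
\begin{equation}
\delta\mathcal R[U\Sigma,\zeta]=\Pi^{ij}D_iD_jU+\tfrac12UU'\Sigma+U''\zeta=U''(a+\zeta).
\end{equation}
Hence $\zeta=-a$ wherever $U''\ne0$, and by continuity everywhere. Next, the total symmetry of $D_l\Sigma_{ij}$ simplifies the variation of the connection, and gives
\begin{equation}
\delta\mathcal E_{ij}[U\Sigma,\zeta]=D_iD_j\zeta-\tfrac12U'\zeta\gamma_{ij}-\tfrac12U^2\Sigma_{ij}-\tfrac12U\,p^lD_l\Sigma_{ij}
-\tfrac12U'\big(p_i\Sigma_{jl}p^l+p_j\Sigma_{il}p^l-f\Sigma_{ij}\big).
\end{equation}
The $uu$, $ux$ and $xx$ components of $p^lD_l\Sigma_{ij}$ are $\dot a-Ua+fa'$, $\dot b+fb'$ and $\dot c+Uc+fc'$, respectively. Substituting $\zeta=-a$, we arrive at
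\begin{align}
\delta\mathcal E_{uu}&=-\ddot a,\\
\delta\mathcal E_{ux}&=-\dot a'-\tfrac12U\big(a'+Ub+\dot b+fb'\big),\\
\delta\mathcal E_{xx}&=-a''-U^2c-\tfrac12U(\dot c+fc')-U'\big(b+\tfrac12fc\big).
\end{align}
On the other hand, Eq.~\eqref{cod} implies
\begin{align}
\dot a'&=\ddot b-U\dot b-\tfrac12fU\dot c,\qquad a'+Ub+\dot b+fb'=2\dot b+f\dot c,\\
a''&=\ddot c-U^2c-\tfrac12U(\dot c+fc')-U'\big(b+\tfrac12fc\big).
\end{align}
All radial derivatives therefore cancel, and $\delta\mathcal E_{ij}=-\ddot\Sigma_{ij}$. Eq.~\eqref{lin} reduces to $(\partial_\tau^2-\ell^{-2}\partial_\chi^2)\Sigma_{ij}=0$. Since $\partial_t=\partial_\tau-\Omega\partial_\chi$ and $\partial_\phi=\partial_\chi-\Omega\ell^2\partial_\tau$, this is equivalent to
\begin{equation}\label{wave}
\Big(\partial_t^2-\frac1{\ell^2}\partial_\phi^2\Big)\Sigma_{ij}=0 .
\end{equation}
\emph{Every smooth linear perturbation thus obeys the flat wave equation separately at each radius}, and
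\begin{equation}
\Sigma_{ij}=\Sigma^+_{ij}(r,t+\ell\phi)+\Sigma^-_{ij}(r,t-\ell\phi)+t\,\Sigma^0_{ij}(r),
\end{equation}
with $\Sigma^\pm_{ij}$ periodic in $\phi$. Apart from an axisymmetric term that is at most linear in time, $\Sigma_{ij}$ is periodic in $t$. Conversely, take a wave $c\propto e^{im(\phi\mp t/\ell)}$ with $m\ne0$ and an arbitrary radial profile, and find $b$ and $a$ from Eq.~\eqref{cod}. Then $(\delta\gamma_{ij},\delta x)=\partial_\chi^{-1}(U\Sigma_{ij},-a)$ with $\beta^i=0$ solves Eqs.~\eqref{e1}--\eqref{e3}, so these waves do occur.

It remains to consider perturbations with $\Sigma_{ij}=0$, for which also $\zeta=0$. Locally, we can remove $\beta^i$ by a $\chi$-dependent diffeomorphism of the leaves, after which $\delta\gamma_{ij}$ and $\delta x$ do not depend on $\chi$. We use the remaining freedom to set $\delta x=0$ and $\gamma=-e^{2\psi}(f-\mu)\,du^2+2e^\psi du\,dx$, with $\psi$ and $\mu$ of first order. The $xx$, $ux$ and $uu$ components of $\delta\mathcal E_{ij}=0$ give $\psi'=0$, $\mu'=0$ and $\dot\mu=0$ in turn. The function $\psi(u)$ is a reparametrization of $u$, and the constant $\mu$ is a shift of $r_+$. Such perturbations are locally nothing but a neighboring black hole in other coordinates.

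We conclude that \emph{any mode $e^{-i\omega t+im\phi}$ with $\omega\ne0$ that is not locally pure gauge has the real frequency}
\begin{equation}
\omega=\pm\frac m\ell ,
\end{equation}
\emph{for both signs of $\alpha$, every horizon radius and every non-extremal spin.} In particular, no growing mode appears at the cut point or beyond it. The argument is local in $r$ and uses no boundary condition, so it holds for $\rho\le\rho_c$ however $h$ is continued. It also applies to any other $h$, on the closure of the set where $U''\neq0$.

\section{Conclusion}

In this manuscript, we gave the EUP-corrected thermodynamics of the charged rotating BTZ black hole a dynamical basis. The covariant action \eqref{action} has the exact solution \eqref{sol}. Its mass, spin and charge are undeformed, while its temperature and Wald entropy are those that had been obtained heuristically. The construction works for any deformation function, and a scaling argument excludes all theories with standard extremal horizons. In the AdS case, the critical horizon is unique, but it is physical only under the condition \eqref{crit}. In the dS case, the cut point is a unique Davies point, and the exchange of angular momentum destabilizes a rotating black hole before that point is reached. For the uncharged black hole, the gravitational perturbations reduce to a flat wave equation and have no exponentially growing modes. Negative pressure therefore does not trigger a collapse through a linear mode in this theory.

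These results have limits. The action is constructed to reproduce the EUP thermodynamics, and we do not claim that the uncertainty relation singles it out. The dynamical result concerns $Q=0$ only, since for $Q\ne0$ the waves mix with the Maxwell field and may behave differently. Moreover, the waves do not propagate radially, and we have not shown that their energy is positive. The stability of the charged black hole and the nonlinear evolution remain open.

\end{document}
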